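\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The Uniqueness of Signature Problem at Finite Level:\\ Lattice Paths without High Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many levels of the signature are needed to determine a monotone lattice path with $n$ steps. This is the $k$-deck problem of reconstructing a word from its subsequences, for which the upper bound $O(\sqrt n)$ dates from 1997. We prove that $E\exp(C\sqrt{\log n\log\log n})$ levels determine the path among all monotone lattice paths, where $E$ is the largest exponent of a repetition in its sequence of steps. In particular, $n^{o(1)}$ levels suffice for every path without high powers, and fewer than $\sqrt n$ suffice for large $n$ whenever $E\leqslant n^{1/2-\varepsilon}$. We also construct paths with bounded $E$ which need $\exp(c\sqrt{\log n})$ levels. For this class the threshold is therefore $\exp((\log n)^{1/2+o(1)})$.
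\end{abstract}

\section{Introduction}

The signature of a path is the formal series of its iterated integrals. K.T. Chen \cite{Chen} showed that it determines an irreducible piecewise regular path. B. Hambly and T. Lyons \cite{HL} proved that it determines a path of bounded variation up to tree-like pieces, and H. Boedihardjo, X. Geng, T. Lyons and D. Yang \cite{BGLY} extended this to weakly geometric rough paths. For random paths, Y. Le Jan and Z. Qian \cite{LQ} recovered Brownian motion by reading off the order in which it visits small cubes. Boedihardjo and Geng \cite{BG} made this scheme independent of the Markov property. Deterministic reconstruction procedures were then given in \cite{LX,CDNX,Geng}.

Exact recovery in these works uses infinitely many levels of the signature, whereas only finitely many can be computed. Lattice paths are the basic case in which finitely many levels give exact recovery, and there one can ask how many are needed. Hambly and Lyons \cite{HL} showed that a number linear in the length suffices. For general lattice paths a positive power of the length is necessary, by a construction of A. Elkasapy and A. Thom \cite{ET}. That construction uses steps in opposite directions. In applications one usually adds time as a coordinate, which rules out such steps. A walk with steps $\pm1$ then becomes, after a linear change of coordinates, a \emph{monotone} lattice path in the plane.

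A monotone lattice path with $n$ steps is a word of length $n$. Its first $k$ signature levels carry the same information as the multiset of its subsequences of length $k$, known as the \emph{$k$-deck}. The problem of finding the least $k$ for which the deck determines the word was posed by L. Kalashnik \cite{Kal} in 1973. After a linear bound in \cite{MMSSS}, A. Scott \cite{Scott} obtained $O(\sqrt{n\log n})$. I. Krasikov and Y. Roditty \cite{KR} obtained $O(\sqrt n)$ from an inequality of P. Borwein, T. Erd\'elyi and G. K\'os \cite{BEK}. To our knowledge only the constant has been improved since \cite{FK}. In the other direction, M. Dud\'ik and L. Schulman \cite{DS} showed that $\exp(c\sqrt{\log n})$ levels can be necessary.

The purpose of this paper is to show that the lower bound is essentially the truth, unless the path repeats one pattern many times in a row. Our upper bound is $\exp((\log n)^{1/2+o(1)})$ times the largest number of such repetitions. It holds for every individual path, in every dimension, and nothing is assumed about the competing path. It does not settle the $k$-deck problem for all words: when a pattern is repeated $\sqrt n$ times or more, we obtain nothing beyond \cite{KR}.

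The bounds in \cite{Scott,KR} use only statistics which are linear in the letters. Our proof is instead a finite-level version of the scheme in \cite{LQ,BG}. There the path is tested against one forms supported in small cubes. Localizing in space is too expensive at finite level, so we lift the path to a finite group and localize at single elements of that group. The main task is to prove that the lifted path does not return to a given point.

Several ingredients come from elsewhere. Pairing a non-periodic pattern with its position modulo a prime is the method of J. Robson \cite{Rob} and Z. Chase \cite{Chase} for separating words by automata. Our indicator functions are built with the random polynomials of A. Razborov \cite{Raz} and the modulus-amplifying polynomials of circuit complexity \cite{BT}. We use the heavy path decomposition of a tree \cite{ST}, and a count of random walks in the spirit of the Moore bound \cite{AHL}. The new ingredient is the induction on scales in Section 5. It multiplies the return time by a large factor and the level by only a power of $\log n$.

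\section{Preliminaries on Lattice Paths and Words}

Let $\cA=\{1,\dots,d\}$. A word $x=x_1\cdots x_n$ over $\cA$ has length $|x|=n$. We identify it with the path in $\mathbb Z^d$ which starts at the origin and takes the unit steps $e_{x_1},\dots,e_{x_n}$. The words $x(i,j]=x_{i+1}\cdots x_j$ are the \emph{factors} of $x$, and the words $x_{\leqslant i}=x(0,i]$ are its \emph{prefixes}.

By Chen's identity, the signature of $x$ is the series
\[
S(x)=e^{X_{x_1}}\cdots e^{X_{x_n}}
\]
in non-commuting indeterminates $X_1,\dots,X_d$. We write $x\sim_k y$ if $S(x)$ and $S(y)$ agree in all degrees up to $k$. Let $\binom xu$ be the number of occurrences of $u$ as a subsequence of $x$, and put
\[
M(x)=(1+X_{x_1})\cdots(1+X_{x_n})=\sum_u\binom xu X_u .
\]
The substitution $X_a\mapsto e^{X_a}-1$ sends $M(x)$ to $S(x)$, and it is an automorphism of every truncated tensor algebra. Hence
\[
x\sim_k y\iff \binom xu=\binom yu\ \text{ for all }|u|\leqslant k .
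\]
If $k\geqslant1$, this forces $|x|=|y|$. Since $M(w)$ is invertible, $wx\sim_k wy$ implies $x\sim_k y$.

\begin{defn}
An integer $q\geqslant1$ is a \emph{period} of $w$ if $w_i=w_{i+q}$ whenever both letters exist. The \emph{exponent} $E(x)$ of a nonempty word $x$ is the maximum of $|w|/q$ over all factors $w$ of $x$ and all periods $q$ of $w$.
\end{defn}

Thus $1\leqslant E(x)\leqslant|x|$, and $x$ is cube-free exactly when $E(x)<3$. Every factor of the Thue--Morse word has exponent at most $2$ (see \cite{Lot}, Section 2.2).

A \emph{polynomial of degree at most $k$} is a function on words which is an integer linear combination of the functions $w\mapsto\binom wu$ with $|u|\leqslant k$. For instance, $|w|$ has degree one. We use two rules.

\smallskip
(P1) Degrees add under multiplication. To see this, classify a pair of occurrences of $u$ and $u'$ by the union of their positions (cf. \cite{CFL}).

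(P2) If $f$ has degree at most $k$ and $a$ is a letter, then
\[
I_af(w)=\sum_{0\leqslant i<|w|,\ w_{i+1}=a}f(w_{\leqslant i})
\]
has degree at most $k+1$. Indeed, $I_a$ sends $\binom{\cdot}{u}$ to $\binom{\cdot}{ua}$.
\smallskip

Finally, for $h\geqslant1$ let
\[
\Phi_h(t)=\sum_{i=h}^{2h-1}\binom{2h-1}{i}t^i(1-t)^{2h-1-i}.
\]
In $\mathbb Z[t]$, the polynomial $\Phi_h$ is divisible by $t^h$, and $1-\Phi_h$ is divisible by $(1-t)^h$. Therefore, for integers $t$ and $q$ and for $e\in\{0,1\}$,
\begin{equation}\label{amp}
t\equiv e \pmod q\quad\Longrightarrow\quad \Phi_h(t)\equiv e\pmod{q^h}.
\end{equation}

\section{Main Results}

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $x$ be a monotone lattice path with $n\geqslant3$ steps, in any dimension, and let
\[
k\geqslant E(x)\exp\big(C\sqrt{\log n\,\log\log n}\big).
\]
Then every monotone lattice path $y$ with $y\sim_k x$ is equal to $x$.
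\end{thm}

The second factor cannot be reduced by much, even when the exponent is bounded.

\begin{thm}\label{sharp}
There is an absolute constant $C$ such that, for every $k\geqslant2$, there are distinct words $x,y$ on two letters with
\[
x\sim_k y,\qquad E(x),E(y)\leqslant21,\qquad |x|=|y|\leqslant\exp(C\log^2k).
\]
\end{thm}

\begin{rem}
The relation $x\sim_k y$ says that $x=y$ is a law in all nilpotent groups of class $k$. Theorem \ref{main} therefore gives a dichotomy for such laws between positive words. For fixed $\varepsilon>0$ and large $k$, a nontrivial law either has length at least $\exp(c_\varepsilon\log^2k/\log\log k)$, or \emph{both} of its sides contain a power with exponent at least $k^{1-\varepsilon}$.
\end{rem}

We outline the proof of Theorem \ref{main} before giving the details.

\emph{Step One.} Fix a prime $p$ and label each step by its time modulo $p$. We show that the signature determines the subsequence counts of the labelled word. These counts play the role of the extended signatures in \cite{LQ,BG}. The factor $p$ in the level is paid only here, and only once.

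\emph{Step Two.} The labelled counts of length at most $c$, taken modulo $2$, define a lift of the path to a finite group. The numbers of visits to the points of this lift can be read at a slightly higher level. In particular, a path which visits many distinct points cannot be closed at that higher level.

\emph{Step Three.} Suppose that, for a random prime $p$, returns within time $T$ are unlikely. We deduce that concatenations of about $\log n$ typical factors of length $T$ are determined by the endpoints of their lifts.

\emph{Step Four.} If a much longer factor visited few points, we could cut it at repeated points and splice the pieces together. This would produce more concatenations than there are endpoints. So longer factors also visit many points, and by Step Two they do not return. This is the induction step, and the only place where the exponent is used.

\emph{Step Five.} At the end of the induction, $x$ never returns to the point where it first separates from $y$. The edge by which $y$ leaves that point is then used by $y$ and not by $x$. By Step One the signature detects this.

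\smallskip
Throughout Sections 4 and 5 we fix $n\geqslant3$ and put
\[
L=\lceil\log_2n\rceil+2,\qquad\text{so that }\ 2^L\geqslant4n .
\]

\section{The Signature Determines Labelled Counts}

Let $p$ be a prime. To a word $w$ we attach the word $\overline w$ over $\cA\times\mathbb Z/p$ whose $i$-th letter is $(w_i,\,i\bmod p)$. For a word $U$ over $\cA\times\mathbb Z/p$, put $N_U(w)=\binom{\overline w}{U}$.

\begin{prop}\label{labels}
Let $x,y$ have length at most $n$, and let $J\geqslant1$. If $x\sim_k y$ with $k\geqslant2pJ^2L$, then $N_U(x)=N_U(y)$ for all $|U|\leqslant J$.
\end{prop}

\begin{proof}
Let $h=JL$, so that $p^h>n^J$. For $0\leqslant r<p$ define
\[
\psi_r(w)=\Phi_h\big(1-(|w|+1-r)^{p-1}\big).
\]
By (P1), this is a polynomial of degree less than $2hp$. By Fermat's little theorem and \eqref{amp}, it is congruent modulo $p^h$ to the indicator of the event $|w|+1\equiv r\pmod p$. Consequently
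\[
N_{U(a,r)}\equiv I_a(\psi_rN_U)\pmod{p^h}.
\]
By induction on $|U|$, the function $N_U$ is congruent modulo $p^h$ to a polynomial of degree at most $2hp|U|$. For $|U|\leqslant J$ this degree is at most $k$, so $N_U(x)\equiv N_U(y)\pmod{p^h}$. Both numbers lie in $[0,n^J]$, so they are equal.
\end{proof}

A \emph{$p$-polynomial of degree at most $c$} is an integer linear combination of the functions
\[
w\mapsto\one\{|w|\equiv r \ (\mathrm{mod}\ p)\}\,N_U(w),\qquad r\in\mathbb Z/p,\quad |U|\leqslant c .
\]
Rule (P1) holds for $p$-polynomials, by applying it to $\overline w$. Rule (P2) holds as well, because $I_a$ sends the displayed function to $N_{U(a,r+1)}$. Note that $I_af$ is then a combination of the functions $N_U$ alone.

\section{The Non-Return Scheme and the Uniqueness of Signature}

Let $\mathcal R_c$ be the algebra over $\mathbb F_2$ generated by non-commuting variables $X_{a,r}$, $(a,r)\in\cA\times\mathbb Z/p$, with all monomials of degree greater than $c$ set to zero. Let $\tau$ be its automorphism $X_{a,r}\mapsto X_{a,r+1}$. The set $G_c=\mathcal R_c^\times\times\mathbb Z/p$ is a finite group under
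\[
(A,r)(A',r')=(A\,\tau^r(A'),\,r+r').
\]
The \emph{state of $w$ at level $c$} is
\[
g_c(w)=\Big(\sum_{|U|\leqslant c}N_U(w)X_U,\ |w|\bmod p\Big)\in G_c .
\]
Its first component equals $\prod_i(1+X_{w_i,i})$, so $g_c(ww')=g_c(w)g_c(w')$. The state $g_c(w)$ determines the states of $w$ at lower levels. It also determines the parity of $f(w)$ for every $p$-polynomial $f$ of degree at most $c$.

\begin{defn}
A nonempty word $w$ is \emph{closed} at level $c$ if $g_c(w)=1$. A word is \emph{open} at level $c$ if none of its nonempty prefixes, including the word itself, is closed at level $c$. The \emph{range} $R_c(w)$ is the number of distinct states among $g_c(w_{\leqslant i})$, $0\leqslant i<|w|$.
\end{defn}

A word which is open at some level is open at all higher levels, and $R_c(w)$ is nondecreasing in $c$. Since left translations of $G_c$ are injective,
\begin{equation}\label{factor}
R_c(f)\leqslant R_c(w)\quad\text{for every factor $f$ of $w$.}
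\end{equation}

\subsection{Recovery of the Numbers of Visits}

The first lemma supplies our substitute for a one form supported in a small cube.

\begin{lem}\label{bump}
Let $u,u'$ have length at most $n$, let $c\geqslant1$ and let $v\in G_c$. There is a $p$-polynomial $\chi$ of degree at most $cL$ such that
\[
\chi(w)\equiv\one\{g_c(w)=v\}\pmod2
\]
for every prefix $w$ of $u$ or of $u'$.
\end{lem}

\begin{proof}
Write $v=(A,r)$ and $g_c(w)=(A(w),|w|\bmod p)$. Choose independent uniformly random linear forms $\lambda_1,\dots,\lambda_L:\mathcal R_c\to\mathbb F_2$, and consider
\[
\one\{|w|\equiv r\ (\mathrm{mod}\ p)\}\prod_{i=1}^L\big(1+\lambda_i(A(w)-A)\big).
\]
This is the reduction modulo $2$ of a $p$-polynomial of degree at most $cL$. It equals $1$ if $g_c(w)=v$. Otherwise it equals $1$ with probability at most $2^{-L}$. There are at most $2n+2<2^L$ prefixes, so some choice of the forms works for all of them.
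\end{proof}

For $v\in G_c$ and $a\in\cA$, let
\[
\nu_{v,a}(w)=\#\{0\leqslant i<|w|:\ g_c(w_{\leqslant i})=v,\ w_{i+1}=a\}.
\]
This is the number of times the lift of $w$ leaves $v$ by the letter $a$.

\begin{lem}\label{visits}
Let $u,u'$ have length at most $n$, let $c\geqslant1$ and let $B$ be a power of $2$. If $u$ and $u'$ have the same state at level $2BLc$, then
\[
\nu_{v,a}(u)\equiv\nu_{v,a}(u')\pmod B\qquad\text{for all }v\in G_c,\ a\in\cA .
\]
\end{lem}

\begin{proof}
Take $\chi$ from Lemma \ref{bump}. Put $f_0=1$ and $f_l=I_a(\chi f_{l-1})$, so that $f_l$ has degree at most $l(cL+1)$. Pascal's rule and induction on $l$ give
\[
f_l(w)\equiv\binom{\nu_{v,a}(w)}{l}\pmod2
\]
for every prefix $w$ of $u$ or $u'$. For $l<B$ the degree is at most $2BLc$, so $f_l(u)\equiv f_l(u')\pmod 2$. By Lucas' theorem, the parities of $\binom\nu l$ for $l<B$ determine $\nu$ modulo $B$.
\end{proof}

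\begin{cor}\label{two}
Let $u,u'$ be nonempty words of length at most $n$, and let $c,K$ be positive integers.

(1) If $R_c(u)\geqslant|u|/K$, then $u$ is not closed at level $4KLc$.

(2) If $u$ and $u'$ are open at level $c$ and begin with different letters, then they have different states at level $4Lc$.
\end{cor}

\begin{proof}
(1) Let $B$ be the power of $2$ in $(K,2K]$. Suppose that $u$ is closed at level $4KLc$, and compare it with the empty word in Lemma \ref{visits}. Then every $\nu_{v,a}(u)$ is divisible by $B$. So each state counted by $R_c(u)$ is visited at least $B$ times, and $R_c(u)\leqslant|u|/B<|u|/K$.

(2) Let $a$ be the first letter of $u$. Neither lift returns to the identity of $G_c$, so $\nu_{1,a}(u)=1$ and $\nu_{1,a}(u')=0$. Apply Lemma \ref{visits} with $B=2$.
\end{proof}

\subsection{A Separation Result for Concatenations}

To apply Corollary \ref{two} to two words, we need large ranges just after their first difference. That place depends on the pair, and we cannot afford a union bound over all pairs. The next lemma reduces the matter to a few conditions for each word separately. No prime is involved in it.

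\begin{lem}\label{tests}
Let $\cC$ be a set of at most $n$ words of a common length $T\leqslant n$. To each $w\in\cC$ one can attach a family $\cT(w)$ of at most $3L^2$ nonempty factors of words in $\cC$, called its \emph{tests}, with the following properties.

(1) Every prefix of $w$ of length $\ell\geqslant1$ contains a test of $w$ of length at least $\ell/4$.

(2) Suppose that $w,w'\in\cC$ are distinct and their longest common prefix has length $i$. For $1\leqslant\ell\leqslant T-i$, each of $w(i,i+\ell]$ and $w'(i,i+\ell]$ contains a member of $\cT(w)\cup\cT(w')$ of length at least $\ell/4$.
\end{lem}

\begin{proof}
Let $z$ be a prefix of a word of $\cC$, with $|z|<T$. Choose a letter $a$ which maximizes the number of words of $\cC$ beginning with $za$, and call it the \emph{heavy letter} after $z$. Appending heavy letters to $z$ one after another leads to a word $z^*\in\cC$.

Call $i\in\{0,\dots,T-1\}$ \emph{light} for $w\in\cC$ if $w_{i+1}$ is not the heavy letter after $w_{\leqslant i}$. At a light index, the number of words of $\cC$ which agree with $w$ so far is at least halved. So $w$ has at most $\log_2n$ light indices.

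The tests of $w$ are the factors
\[
w(0,\lambda],\qquad w(i-\lambda,i],\qquad w(i,i+\lambda],\qquad (w_{\leqslant i})^*(i,i+\lambda].
\]
Here $\lambda$ runs over the powers of $2$, $i$ runs over the light indices of $w$, and intervals not contained in $(0,T]$ are omitted. There are at most $L(1+3\log_2n)\leqslant3L^2$ tests, and (1) is clear.

By symmetry it is enough to prove (2) for $w'(i,i+\ell]$. Suppose first that $w'$ has a light index $i'$ with $i\leqslant i'<i+\ell$. One of the intervals $(i,i']$ and $(i',i+\ell]$ has length at least $\ell/2$. It contains a test of $w'$ which is adjacent to $i'$ and has length at least $\ell/4$.

Suppose next that there is no such index. Then $w'(i,i+\ell]=(w_{\leqslant i})^*(i,i+\ell]$. Moreover $i$ is light for $w$, because $w'_{i+1}$ is heavy and $w_{i+1}\neq w'_{i+1}$. So $w'(i,i+\ell]$ begins with a test of $w$ of length at least $\ell/2$.
\end{proof}

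Given $p$ and $c$, we say that $w\in\cC$ \emph{passes} if $R_c(f)\geqslant|f|/2$ for every $f\in\cT(w)$.

\begin{lem}\label{inject}
Suppose that $LT\leqslant n$, and put $c'=128L^3c$. Then $g_{c'}$ is injective on the set of concatenations of $L$ words of $\cC$ which pass.
\end{lem}

\begin{proof}
Take two distinct concatenations and delete their longest common prefix. This leaves words $z,z'$ with different first letters, and it suffices to show that $g_{c'}(z)\neq g_{c'}(z')$.

Let $\pi$ be a nonempty prefix of $z$ or $z'$. It consists of at most $L$ pieces. The first piece is of the form treated in Lemma \ref{tests}(2), and the others are prefixes of words which pass. The longest piece has length at least $|\pi|/L$. Hence $\pi$ contains a test $f$ of a passing word with $|f|\geqslant|\pi|/(4L)$. By \eqref{factor},
\[
R_c(\pi)\geqslant|\pi|/(8L).
\]
By Corollary \ref{two}(1), $\pi$ is not closed at level $32L^2c$. Thus $z$ and $z'$ are open at this level, and Corollary \ref{two}(2) completes the proof.
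\end{proof}

\subsection{The Induction on Scales}

Now fix a word $x$ of length $n$, and write $E=E(x)$. Define
\begin{equation}\label{param}
\Lambda=2^{16}L^5,\qquad s=\Big\lceil\sqrt{\log n/\log\Lambda}\,\Big\rceil,\qquad Q=2\Lambda^s,\qquad P=EQ^2 .
\end{equation}
Then $Q^s\geqslant\Lambda^{s^2}\geqslant n$ and $\log Q=O(\sqrt{\log n\log\log n})$.

Let $p$ be chosen uniformly among the primes in $(P,2P]$. There are at least $P/(3\log P)$ of them \cite{RS}. An integer $1\leqslant q\leqslant n$ has at most $\log n/\log P$ prime factors larger than $P$. Therefore
\begin{equation}\label{divide}
\mathbb P(p\text{ divides }q)\leqslant3L/P .
\end{equation}

For positive integers $T,c$ and for $\delta\geqslant0$, consider the following statement.

\medskip
\noindent$H(T,c,\delta)$: \emph{each factor of $x$ of length at most $T$ is open at level $c$ with probability at least $1-\delta$.}
\medskip

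\begin{prop}\label{step}
$H(T,c,\delta)$ implies $H(QT,\ \Lambda c,\ 60L^4\delta+30L^3/Q)$.
\end{prop}

\begin{proof}
Put $c'=128L^3c$ and $\delta'=60L^3\delta+30L^2/Q$.

\smallskip
(1) \emph{Short factors have large range.} Let $f$ be a nonempty factor of $x$ with $|f|\leqslant T$. If two prefixes $f_{\leqslant i}$ and $f_{\leqslant i'}$ with $i<i'$ have the same state, then $f(i,i']$ is closed. So $R_c(f)$ is at least the number of $0\leqslant i<|f|$ for which $f(i,|f|]$ is open at level $c$. By the hypothesis and Markov's inequality,
\begin{equation}\label{short}
\mathbb P\big(R_c(f)<|f|/2\big)\leqslant2\delta .
\end{equation}

\smallskip
(2) \emph{Long factors have large range.} We claim that every nonempty factor $W$ of $x$ with $|W|\leqslant QT$ satisfies
\begin{equation}\label{long}
\mathbb P\big(R_{c'}(W)<|W|/(40L)\big)\leqslant\delta' .
\end{equation}
If $|W|<20LT$, apply \eqref{short} to the prefix of $W$ of length $\min(|W|,T)$.

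Assume now that $|W|\geqslant20LT$. Put $m=|W|-T+1$ and $I=\{0,\dots,m-1\}$. Then $m\geqslant|W|/2\geqslant10LT$. For $t\in I$, call $w_t=W(t,t+T]$ the \emph{context} of $t$. Let $\cC$ be the set of contexts, and choose tests by Lemma \ref{tests}. These objects do not depend on $p$. Consider two conditions on $t\in I$:

\begin{itemize}
\item[(a)] $w_t$ passes;
\item[(b)] no other $t'\in I$ has both $w_{t'}=w_t$ and $t'\equiv t\pmod p$.
\end{itemize}

By \eqref{short}, condition (a) fails with probability at most $6L^2\delta$.

For (b), suppose that two positions at distance $q$ have the same context. Then $x$ has a factor of length $T+q$ with period $q$, and so $q\geqslant T/E$. Hence at most $EQ$ other positions share the context of $t$. By \eqref{divide}, condition (b) fails with probability at most $3LEQ/P=3L/Q$.

By Markov's inequality, outside an event of probability at most
\[
10L\,(6L^2\delta+3L/Q)=\delta',
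\]
at most $m/(10L)$ positions violate (a) or (b). Fix a prime outside this event. Let $\gamma_t=g_{c'}(W_{\leqslant t})$, and let $V$ be the number of distinct values of $\gamma_t$, $t\in I$. We will show that $V>m/(10L)$. Since $R_{c'}(W)\geqslant V$, this proves \eqref{long}.

Suppose instead that $V\leqslant m/(10L)$. Call $t\in I$ \emph{good} if it satisfies (a), (b) and the following two conditions:

\begin{itemize}
\item[(c)] $t+T\in I$;
\item[(d)] some other $t'\in I$ has $\gamma_{t'}=\gamma_t$.
\end{itemize}

Condition (c) fails for $T\leqslant m/(10L)$ positions, and (d) fails for at most $V$ positions. So at most $3m/(10L)$ positions are not good.

Define a Markov chain $t_1,\dots,t_L$ on $I$ as follows. Let $t_1$ be uniform. Given $t_i$, let $t_{i+1}$ be uniform on
\[
\{t\in I:\ \gamma_t=\gamma_{(t_i+T)\bmod m}\}.
\]
The cyclic shift preserves the uniform distribution on $I$, and so does resampling among the positions with a given state. Hence each $t_i$ is uniform, and
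\begin{equation}\label{survive}
\mathbb P(t_1,\dots,t_L\text{ are all good})\geqslant7/10 .
\end{equation}

Now condition on the value $v$ of $\gamma_{t_1}$. Consider the possible trajectories which consist of good positions. By (d), each has conditional probability at most $2^{-L}$. To such a trajectory attach the word
\[
u=w_{t_1}w_{t_2}\cdots w_{t_L}.
\]
Distinct trajectories give distinct words. Indeed, at the first index where they differ, the two positions have the same state. They are then congruent modulo $p$, so their contexts differ by (b).

By (c), we have $\gamma_{t_i}\,g_{c'}(w_{t_i})=\gamma_{t_i+T}$ for all $i$, and this equals $\gamma_{t_{i+1}}$ for $i<L$. Therefore
\[
g_{c'}(u)=v^{-1}\gamma_{t_L+T}.
\]
The right hand side takes at most $V\leqslant n$ values. By (a) and Lemma \ref{inject}, which applies because $LT\leqslant|W|\leqslant n$, the state $g_{c'}(u)$ determines $u$. So there are at most $n$ such trajectories. Their total conditional probability is at most $n2^{-L}\leqslant1/4$. This holds for every $v$ and contradicts \eqref{survive}. The claim \eqref{long} follows.

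\smallskip
(3) \emph{Long factors are open.} Let $w$ be a factor of $x$ with $|w|\leqslant QT$. Apply \eqref{long} to those prefixes of $w$ whose lengths are powers of $2$. There are at most $L$ of them. By \eqref{factor}, with probability at least $1-L\delta'$, every nonempty prefix $\pi$ of $w$ satisfies
\[
R_{c'}(\pi)\geqslant|\pi|/(80L).
\]
By Corollary \ref{two}(1), $w$ is then open at level $320L^2c'\leqslant\Lambda c$. Since $L\delta'=60L^4\delta+30L^3/Q$, the proof is complete.
\end{proof}

\begin{cor}\label{noreturn}
For every factor $z$ of $x$ there is a prime $p\leqslant2EQ^2$ for which $z$ is open at level $Q$.
\end{cor}

\begin{proof}
A single letter is never closed, so $H(1,1,0)$ holds. Since $60L^4+30L^3\leqslant\Lambda$, Proposition \ref{step} gives $H(Q^j,\Lambda^j,\Lambda^j/Q)$ for all $j\geqslant0$ by induction. Take $j=s$. Then $Q^s\geqslant n$, the level is $\Lambda^s\leqslant Q$, and the failure probability is at most $1/2$.
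\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{param} it suffices to treat $k\geqslant EQ^5$. Suppose that $y\sim_k x$ and $y\neq x$. Then $|y|=n$. Delete the longest common prefix of $x$ and $y$. This leaves nonempty words $z\sim_k z'$ with different first letters, where $z$ is a factor of $x$. Let $b$ be the first letter of $z'$.

Choose $p$ by Corollary \ref{noreturn}, and count visits at level $c=Q$. The lift of $z$ is at the identity only at time zero, and it does not leave by the letter $b$. Hence
\[
\nu_{1,b}(z)=0,\qquad 1\leqslant\nu_{1,b}(z')\leqslant n<2^L .
\]
Take $\chi$ from Lemma \ref{bump} for the pair $z,z'$ and the state $v=1$, and put
\[
F=I_b\big(\Phi_L(\chi)\big).
\]
By \eqref{amp}, the values of $F$ at $z$ and $z'$ are congruent to those of $\nu_{1,b}$ modulo $2^L$. Thus $F(z)\neq F(z')$.

On the other hand, $F$ is an integer combination of the functions $N_U$ with $|U|\leqslant J:=2QL^2$. Moreover,
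\[
2pJ^2L\leqslant16L^5EQ^4\leqslant EQ^5\leqslant k .
\]
So Proposition \ref{labels} gives $F(z)=F(z')$, a contradiction.
\end{proof}

\section{Sharpness and Examples}

\subsection{Paths with Bounded Exponent}

We prove Theorem \ref{sharp}. The recursion, which multiplies the level by substituting one pair of words into another, follows Dud\'ik and Schulman \cite{DS}. What we add is control of the exponent.

We use the letters $0$ and $1$. Let $\theta_1\theta_2\cdots$ be the Thue--Morse word. A \emph{block} of length $\lambda=2m+8$ is a word
\[
1\,0^6\,1\,\theta_1b_1\theta_2b_2\cdots\theta_mb_m,\qquad b_1,\dots,b_m\in\{0,1\}.
\]
The Thue--Morse word does not contain $000$. So in a concatenation of blocks the factor $0^6$ occurs exactly once in each block, at the displayed place. Call a word \emph{tame} if each of its factors with period $q$ has length at most $21q-3$, for every $q\geqslant1$.

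\begin{lem}\label{tame}
Let $\sigma$ be the substitution which sends $0$ and $1$ to two distinct blocks of length $\lambda$. If $w$ is tame, then so is $\sigma(w)$.
\end{lem}

\begin{proof}
Let $f$ be a factor of $\sigma(w)$ with period $q$. We may assume $|f|>q$.

Suppose that $\lambda$ divides $q$. The factor $f$ contains at least $|f|/\lambda-2$ complete blocks, and these come from a factor of $w$ with period $q/\lambda$. Hence $|f|/\lambda-2\leqslant21q/\lambda-3$, which gives $|f|\leqslant21q-3$.

Suppose that $\lambda$ does not divide $q$. The prefix of $f$ of length $|f|-q$ does not contain $0^6$, since otherwise $0^6$ would occur again $q$ places later. This prefix is therefore a factor of a word of the form
\[
0^5\,1\,\theta_1b_1\cdots\theta_mb_m\,1\,0^5 .
\]
It includes at least $(|f|-q-13)/2$ consecutive letters of the sequence $(\theta_i)$. As $2q$ is a period of $f$, these letters form a factor of the Thue--Morse word with period $q$. So there are at most $2q$ of them, and $|f|\leqslant5q+13\leqslant21q-3$.
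\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $k\geqslant1$, and take $m=C_0k^3$ for a large absolute integer $C_0$. For a block $\beta$ of length $\lambda=2m+8$, consider the power sums
\[
\sum_{i:\ \beta_i=1}i^{\,l},\qquad 0\leqslant l<k .
\]
This vector takes at most $\lambda^{2k^2}<2^m$ values. So two distinct blocks $\beta,\beta'$ have the same power sums. Let $\sigma_k$ be the substitution $0\mapsto\beta$, $1\mapsto\beta'$.

Let $h$ be any substitution with $h(0)\sim_{k-1}h(1)$. Write $A=M(h(0))$ and $A+\Delta=M(h(1))$, so that $\Delta$ has no terms of degree less than $k$. Modulo terms of degree at least $2k$,
\[
M(h(\beta))=A^\lambda+\sum_{i:\ \beta_i=1}A^{i-1}\Delta A^{\lambda-i}.
\]
Expanding the powers of $A=1+(A-1)$ by the binomial theorem shows that, modulo the same terms, the summand is a polynomial in $i$ of degree less than $k$. Hence $h(\beta)\sim_{2k-1}h(\beta')$.

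Start with the identity substitution and $k=1$, and iterate. For
\[
h_r=\sigma_1\circ\sigma_2\circ\sigma_4\circ\cdots\circ\sigma_{2^{r-1}}
\]
we obtain $h_r(0)\sim_{2^r-1}h_r(1)$. These two words are distinct, since each substitution is injective. Their common length is $\exp(O(r^2))$. Single letters are tame, so both words are tame by Lemma \ref{tame}, and their exponents are at most $21$. To reach a given level, take the least $r$ for which $2^r$ exceeds it.
\end{proof}

\subsection{Random Paths in the Non-Markov Setting}

Theorem \ref{main} gives a finite-level counterpart of the almost sure uniqueness theorems in \cite{LQ,BG}. The steps may depend on the whole past.

\begin{cor}
Let $x$ be a random monotone lattice path with $n\geqslant3$ steps. Suppose that, for some $\eta\in(0,1)$,
\[
\mathbb P(x_{i+1}=a\mid x_1,\dots,x_i)\leqslant1-\eta\qquad\text{for all $i$ and $a$.}
\]
Then, with probability at least $1-1/n$, the path $x$ is determined among all monotone lattice paths by its first $\eta^{-1}\exp(C\sqrt{\log n\log\log n})$ levels. Here $C$ is an absolute constant.
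\end{cor}

\begin{proof}
Put $r=\lceil3\eta^{-1}\log n\rceil$. If $E(x)\geqslant r+1$, then some factor of length $q+r$ has period $q$. For a given starting point and a given $q$, this has probability at most $(1-\eta)^r\leqslant n^{-3}$. There are at most $n^2$ choices, so $E(x)<r+1$ with probability at least $1-1/n$. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Paths with Segments of Arbitrary Length}

We do not know whether the factor $E(x)$ in Theorem \ref{main} can be removed. The following elementary example indicates why long straight segments are harder to treat. If their lengths are allowed to be real numbers, then a linear number of levels is necessary.

\begin{prop}
For every $m\geqslant2$ there are two distinct monotone paths in the plane, each made of $m$ segments parallel to the axes, whose signatures agree up to level $m-1$.
\end{prop}

\begin{proof}
Let $Z_j=X_1$ for even $j$ and $Z_j=X_2$ for odd $j$. Consider the ordered product
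\[
W(\phi)=\prod_{j=0}^{2m-1}\exp\big(\sin(\phi+j\pi/m)\,Z_j\big).
\]
At $\phi=0$, the factors with $j=0$ and $j=m$ are trivial, and those with indices $m-i$ and $m+i$ cancel successively. So $W(0)=1$. Replacing $\phi$ by $\phi+\pi/m$ permutes the factors cyclically and exchanges $X_1$ with $X_2$. Hence $W=1$ at all $2m$ multiples of $\pi/m$ in $[0,2\pi)$.

The component of $W(\phi)$ in degree $k$ is a trigonometric polynomial of degree at most $k$. For $1\leqslant k<m$ it has more than $2k$ zeros, so it vanishes identically. For $0<\phi<\pi/m$, the first $m$ coefficients are positive and the last $m$ are negative. Thus $W(\phi)=S(\gamma)S(\gamma')^{-1}$ for two monotone paths $\gamma,\gamma'$ with $m$ segments each. They start in different directions, so they are distinct.
\end{proof}

A subpolynomial bound for all monotone lattice paths would therefore have to use the integrality of the lengths of long segments.

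\end{document}
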